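\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\widetilde{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cut}{\mathrm{sc}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Recourse and Fast Dynamic Approximation Algorithms\\ for Minimum-Weight Perfect Matching in Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many edges must change per update (the \emph{recourse}) in order to maintain an approximate \emph{minimum-weight perfect matching} (MWPM) of at most $n$ points in a metric space. Our results are as follows:
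\begin{itemize}
\item For any metric and any $k$, we give a deterministic, fully dynamic $O(k)$-approximation algorithm with $O(kn^{1/k})$ worst-case recourse. Previously, a constant ratio was known with $O(\sqrt n)$ recourse on the line (de Berg, Schmidt-Kraepelin, and \c{S}tef, 2026). In general metrics, the best ratio was $O(\log n\log\Phi)$ for spread $\Phi$, using randomization (Bhore, Filtser, and T\'oth, SODA 2024).

\item We prove a matching lower bound, which holds on the line, with insertions only, and even for offline algorithms with amortized recourse. Thus, for every $\rho\ge1$, the optimal recourse for ratio $\rho$ is $\Theta(\log n)\cdot n^{\Theta(1/\rho)}$. This answers open questions of Bhore, Filtser, and T\'oth.

\item For monochromatic or bichromatic points in $\R^d$, with $d$ arbitrary, we maintain an $O(1)$-approximation in $\OO(dn^{\delta})$ amortized update time for any constant $\delta>0$. The previous ratio for the bichromatic problem in high dimensions was $O(\log n)$ (Goranci et al., 2025).

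\item In any metric, we construct one matching that can be repaired to an $O(1)$-approximation with $O(m)$ changes after $2m$ points arrive, for all $m$ simultaneously. Matuschke, Schmidt-Kraepelin, and Verschae (ICALP 2019) had obtained this on the line.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Given an even-sized set $P$ of points in a metric space, the \emph{minimum-weight perfect matching} (MWPM) problem asks for a partition of $P$ into pairs minimizing the sum of the distances within the pairs. We denote this minimum by $\OPT(P)$. Unless stated otherwise, we mean this \emph{monochromatic} version. In the \emph{bichromatic} version, half of the points are red, half are blue, and each pair must have both colors; the optimum is then the \emph{earth mover's distance}.

We study these problems when $P$ changes over time. The set is initially empty, and each \emph{update} inserts or deletes a total of two points, in such a way that a perfect matching still exists. Throughout, $n$ is an upper bound on $|P|$. The main difficulty is that the optimum is not stable. If $P$ consists of $0$, $\ell$, and two copies of each integer in between, then $\OPT(P)=\ell$, but inserting second copies of $0$ and $\ell$ brings the optimum down to zero.

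\paragraph{Recourse.}
The \emph{recourse} of an update is the number of edges added to or removed from the maintained matching. For online spanning and Steiner trees, constant recourse suffices for a constant ratio~\cite{GGK}. For bichromatic matching on the line with one color class fixed in advance, $O(\log n)$ amortized recourse suffices~\cite{GKS,MN}.

In SODA 2024, Bhore, Filtser, and T\'oth~\cite{BFT} considered MWPM under insertions. Their randomized algorithm has expected ratio $O(\mathrm{ddim}\cdot\log\Phi)$ and recourse $O(\min\{\log^3n,\log\Phi\})$ against an oblivious adversary, where $\Phi$ is the spread and $\mathrm{ddim}=O(\log n)$ is the doubling dimension. Deterministically, they obtained a guarantee only on the \emph{lightness} (the weight divided by that of a minimum spanning tree), namely $O(\log n)$ with recourse $O(\log^2n)$. They also showed that worst-case recourse $r$ forces ratio and lightness $\Omega(\log n/(r\log r))$.

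In July 2026, de Berg, Schmidt-Kraepelin, and \c{S}tef~\cite{BSS} gave a fully dynamic 2-approximation algorithm on the line with recourse $O(\sqrt n)$. They proved that a ratio below 2 needs linear recourse, and that the ratio is unbounded if the worst-case recourse is $o(\log n)$. For ratios of 2 or more, these bounds leave the whole range from $\log n$ to $\sqrt n$ undecided, even on the line. The following questions, paraphrased from~\cite{BFT}, have remained open:

\begin{center}
\emph{How much recourse does a constant ratio require? What is the best trade-off between ratio and recourse for a fully dynamic point set? Is the trade-off different for lightness?}
\end{center}

\paragraph{Our contributions to recourse.}
\begin{itemize}
\item For any metric, we present a deterministic $O(k)$-approximation algorithm with $O(kn^{1/k})$ worst-case recourse (Theorem~\ref{thm:worst}). For example, ratio $O(\log n)$ is possible with recourse $O(\log n)$, and a constant ratio with recourse $O(n^\delta)$, regardless of the spread. With amortization, the ratio is $2k-1$ (Theorem~\ref{thm:amort}). Both algorithms also handle the bichromatic version.

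\item We show that the optimal recourse for ratio $\rho$ is $\Theta(\log n)\cdot n^{\Theta(1/\rho)}$ (Corollary~\ref{cor:main}). In particular, a constant ratio needs polynomial recourse, and the best ratio with recourse $\log^{c}n$ is $\Theta(\log n/\log\log n)$ for any constant $c>1$. The answer is the same for the line and general metrics, for oblivious and adaptive adversaries, for amortized and worst-case recourse, and with or without deletions.

\item We show that lightness obeys the same trade-off when the recourse is above $\Theta(\log n)$, and a different one below (Corollary~\ref{cor:light}).
\end{itemize}

\paragraph{Update time.}
Goranci, Kiss, Patel, Seybold, Szilagyi, and Zheng~\cite{GKP} gave the first sublinear update time for the bichromatic problem. In constant dimensions and with polynomial spread, they obtain expected ratio $O(1/\delta)$ with update time $O(n^\delta/\delta)$. In high dimensions, Goranci, Jiang, Kiss, Kong, Qian, and Szilagyi~\cite{GJK} obtain expected ratio $O(\log n)$ with update time\footnote{The $\OO$ notation hides factors polylogarithmic in $n$ and $\Phi$. Logarithms are in base 2.} $\OO(n^\delta+d)$ for constant $\delta$, using dynamic tree embeddings.

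\begin{center}
\emph{Can a constant ratio be maintained in sublinear time in high dimensions?}
\end{center}

\paragraph{Our contributions to update time.}
\begin{itemize}
\item In $\R^d$ for arbitrary $d$, we maintain an $O(1)$-approximation for either version in $\OO(dn^\delta)$ amortized time, even against an adaptive adversary (Corollary~\ref{cor:euclid}). A similar result holds for any finite metric given in advance (Corollary~\ref{cor:finite}).
\end{itemize}
Here our ratio is at least exponential in $1/\delta$, so we do not improve the ratio of~\cite{GKP} in low dimensions.

\paragraph{Two-stage matching.}
Matuschke, Schmidt-Kraepelin, and Verschae~\cite{MSV} studied a model in which a matching is chosen, $2m$ further points arrive, and the matching is repaired once. An algorithm is \emph{$(\alpha,\beta)$-robust} if both matchings are $\alpha$-approximations and at most $\beta m$ edges are removed. They gave a $(3,1)$-robust algorithm for any metric when $m$ is known beforehand. For unknown $m$, they gave a $(10,2)$-robust algorithm on the line.

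\paragraph{Our contributions to two-stage matching.}
\begin{itemize}
\item We give a $(13,O(1))$-robust algorithm for unknown $m$ in any metric (Theorem~\ref{thm:two}).
\end{itemize}

\paragraph{Our techniques for the upper bounds.}
We start from the approach of Bhore and Chan~\cite{BC} to dynamic piercing and independent set. They use a hierarchy with branching factor $b=n^\delta$, so that a loss of $O(\OPT)$ at each level is affordable. Each subproblem is shrunk and then passed to a static algorithm as a black box. For vertex cover, they compute a small kernel and rebuild it periodically (see also~\cite{GP}). Their hierarchies are built from slabs and quadtree boxes, which a general metric lacks. We therefore build the hierarchy over \emph{time}, as in the logarithmic method~\cite{BS}: level $j$ has size $O(b^j)$ and is rebuilt every $b^{j-1}$ updates.

Our kernel is the set of points left exposed by a cheapest matching that may omit $2m$ points. Such a matching weighs at most the optimum throughout the next $m$ updates, which is the observation behind the algorithm of~\cite{MSV} for known $m$. The obvious next step is to recurse on the exposed points, in the spirit of the static algorithm of Agarwal and Sharathkumar~\cite{AS}. This is fast, and we use it in Section~\ref{sec:time}, but the loss is \emph{multiplied} at every level.

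To make the losses \emph{add}, we compute each kernel from the entire point set. The kernels are then not nested, so we regard them as vectors and let each level match the \emph{difference} of two consecutive kernels. Such a difference is both small and cheap, and the differences telescope. The union of the levels is not a matching, but it can be shortcut to one with $O(1)$ changes per edge update.

\paragraph{Our techniques for the lower bounds.}
We insert points in bit-reversal order, so that suitable windows of $m$ updates force work at length scale $1/m$. We then sum over all scales, as in P\u{a}tra\c{s}cu and Demaine's lower bounds for partial sums~\cite{PD}. Each matching edge pays for the scales near its own length through its weight, and for coarser scales through recourse. Moving the boundary between the two gives the entire trade-off.

\section{Upper Bounds on Recourse}\label{sec:upper}

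This section treats both versions of the problem together. Distinct points may be at distance zero. Let $P_t$ be the point set after $t$ updates, with $P_t=\emptyset$ for $t\le0$, and let $\OPT(t)=\OPT(P_t)$. Note that $|P_s\sd P_t|\le2|t-s|$. The amortized recourse is $r$ if the first $t$ updates cause at most $rt$ changes for every $t$.

\subsection{Matchings via Networks}

\begin{definition}
A \emph{vector} is a finite formal sum $x=\sum_v x_v v$ of points. The coefficients lie in $\Z/2\Z$ in the monochromatic version and in $\Z$ in the bichromatic version. The \emph{size} of $x$ is $|x|=\sum_v|x_v|$, where the nonzero element of $\Z/2\Z$ counts as 1. For a point set $P$, let $[P]$ be the sum of its points, with blue points negated. A vector is \emph{balanced} if its coefficients sum to zero, and $P$ is balanced if $[P]$ is.
\end{definition}

\begin{definition}
A \emph{network} $J$ is a finite multiset of directed edges between points.\footnote{Our networks may use deleted points internally. If the distance from a new point $v$ to a deleted point $u$ is not supplied, we set it to $\min_{y\in P}(\dist(v,y)+\dist(y,u))$, or to a sufficiently large value if $P=\emptyset$. This preserves the triangle inequality.} Loops are allowed, and directions are ignored in the monochromatic version. Its \emph{weight} $w(J)$ is its total length, and its \emph{boundary} is $\partial J=\sum_{uv\in J}(u-v)$. For a balanced vector $x$, let $\|x\|=\inf\{w(J):\partial J=x\}$.
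\end{definition}

Unions of networks are multiset unions. Taking unions and reversing edges shows that $\|x\pm y\|\le\|x\|+\|y\|$. We direct the edges of a matching $M$ from red to blue, so that $\partial M=[V(M)]$, where $V(M)$ is the set of covered points.

\begin{lemma}[Shortcutting]\label{lem:sc}
Under insertions and deletions of edges in a network $J$, we can maintain a network $\cut(J)$ with boundary $\partial J$, weight at most $w(J)$, and exactly $|\partial J|/2$ edges. Each insertion or deletion changes $O(1)$ edges of $\cut(J)$. If $\partial J=[P]$, then $\cut(J)$ is a perfect matching of $P$.
\end{lemma}
\begin{proof}
At each point $v$, keep a maximal collection of disjoint \emph{links}. A link joins two edge-ends at $v$; in the bichromatic version, one must be incoming and the other outgoing. By maximality, exactly $|(\partial J)_v|$ ends at $v$ are unlinked. The links partition $J$ into closed trails and $|\partial J|/2$ open trails. To obtain $\cut(J)$, discard the closed trails and replace each open trail by an edge from its first point to its last. This preserves the boundary and does not increase the weight. If $\partial J=[P]$, each point of $P$ has one unlinked end (outgoing for red, incoming for blue) and other points have none, so we get a perfect matching.

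Inserting an edge creates at most two links. Deleting an edge destroys at most two links, after which at most two new links restore maximality. Creating or destroying a link affects at most two trails.
\end{proof}

Consequently, $\|[P]\|=\OPT(P)$. Moreover, $\|x\|$ is attained by a network with $|x|/2$ edges, which we call an \emph{optimal network} for $x$. It can be found by one static MWPM computation on the points of $x$, taken with their multiplicities and signs.

\subsection{Amortized Recourse via Kernels}

\begin{definition}
Let $P$ be balanced and $m\ge0$ be an integer. An \emph{$m$-core} of $P$ is a minimum-weight matching among those that leave at most $2m$ points of $P$ exposed. Its weight is denoted by $\OPT_m(P)$, and its exposed points form the \emph{kernel}.
\end{definition}

A core is a minimum-weight matching of prescribed cardinality, so it is computable in polynomial time. The next lemma is essentially from~\cite{MSV}, where it appears for insertions.

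\begin{lemma}\label{lem:core}
If $P$ and $P'$ are balanced and $|P\sd P'|\le2m$, then $\OPT_m(P)\le\OPT(P')$.
\end{lemma}
\begin{proof}
From an optimal perfect matching of $P'$, remove all edges touching $P'\setminus P$. The rest is a matching in $P$. Each exposed point of $P$ either lies in $P\setminus P'$ or was the partner of a point of $P'\setminus P$. So at most $2m$ points are exposed.
\end{proof}

Combining cores at $k$ time scales gives our first algorithm.

\begin{theorem}\label{thm:amort}
Let $k\ge1$ and $b\ge2$ be integers with $b^k\ge n$. In any metric, we can deterministically maintain a $(2k-1)$-approximation to the monochromatic or bichromatic MWPM with $O(kb)$ amortized recourse.
\end{theorem}
\begin{proof}
Consider time $t$. Put $y_0=[P_t]$ and $y_k=0$. For $0<j<k$, let $y_j$ be the boundary of the $b^j$-core of $P_s$ computed at the latest time $s\le t$ divisible by $b^j$. For all $j\in\{0,\ldots,k\}$, we have
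\[
\|y_j\|\le\OPT(t)\qquad\text{and}\qquad|[P_t]-y_j|\le4b^j.
\]
The first inequality is by Lemma~\ref{lem:core}. The second holds because $|P_s\sd P_t|\le2b^j$ and the kernel has at most $2b^j$ points (or because $n\le b^k$, if $j=k$).

For $j=1,\ldots,k$, let $J_j$ be an optimal network for $y_{j-1}-y_j$. The union $J=J_1\cup\cdots\cup J_k$ has boundary $y_0-y_k=[P_t]$, and we output $\cut(J)$. Its weight is at most
\[
\sum_{j=1}^k(\|y_{j-1}\|+\|y_j\|)\le(2k-1)\,\OPT(t).
\]
The network $J_j$ has at most $4b^j$ edges and is recomputed only at times divisible by $b^{j-1}$. So each level causes $O(b)$ amortized edge updates in $J$, and Lemma~\ref{lem:sc} bounds the recourse.
\end{proof}

\subsection{Worst-Case Recourse}

We would like to spread each rebuild over several updates, as in standard deamortization~\cite{Ov}. However, the output must be a light perfect matching while a rebuild is in progress. The following lemma makes this possible.

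\begin{lemma}[Morphing]\label{lem:morph}
If $\partial J=\partial J'$, then $J$ can be transformed into $J'$ by $O(|J|+|J'|)$ moves, each changing $O(1)$ edges. After each move, the boundary is unchanged and the weight is at most $w(J)+2w(J')$.
\end{lemma}
\begin{proof}
First insert each edge of $J'$ together with its reverse, one pair per move. The network is now $J'\cup Z$, where $Z$ consists of $J$ and the reverse of $J'$, so $\partial Z=0$. While $Z$ is nonempty, it contains either a loop, which we delete, or two consecutive edges $uv$ and $vu'$, which we replace by $uu'$. Each such move decreases $|Z|$, keeps $\partial Z=0$, and does not increase the weight.
\end{proof}

\begin{theorem}\label{thm:worst}
Let $k\ge1$ and $b\ge2$ be integers with $b^k\ge n$. In any metric, we can deterministically maintain a $26k$-approximation to the monochromatic or bichromatic MWPM with $O(kb)$ worst-case recourse. Each update takes polynomial time.
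\end{theorem}
\begin{proof}
Write $m_j=b^j$. We first replace the vectors $y_j$ by vectors that change slowly, and then maintain networks for their differences.

\emph{Slowly changing vectors.}
Fix $0<j<k$. For each multiple $s$ of $m_j$, let $a_{j,s}$ be the boundary of a $4m_j$-core of $P_s$ (so $a_{j,s}=0$ for $s\le0$). By Lemma~\ref{lem:core}, $\|a_{j,s}\|\le\OPT(t)$ for $s\le t\le s+4m_j$.

At time $s$, compute an optimal network $N_{j,s}$ for $a_{j,s}-a_{j,s-m_j}$. This vector has size at most $8m_j+2m_j+8m_j$, so $|N_{j,s}|\le9m_j$. Also,
\begin{equation}\label{eq:N}
w(N_{j,s})\le2\,\OPT(t)\qquad\text{for }s\le t\le s+3m_j.
\end{equation}
During updates $s+1,\ldots,s+m_j$, we \emph{release} the edges of $N_{j,s}$, at most 9 per update. Let $z_j(t)$ be the boundary of all level-$j$ edges released up to time $t$.

For $s\le t\le s+m_j$, the vector $z_j(t)$ equals $a_{j,s-m_j}$ plus the boundary of a subset of $N_{j,s}$. Hence
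\begin{align}
\|z_j(t)\|&\le3\,\OPT(t')\qquad\text{for }t\le t'\le t+2m_j,\label{eq:z}\\
|[P_t]-z_j(t)|&\le4m_j+8m_j+18m_j=30m_j.\label{eq:size}
\end{align}
Level $k$ releases no edges, so $z_k(t)=0$, and (\ref{eq:N})--(\ref{eq:size}) hold trivially for $j=k$. Put $z_0(t)=[P_t]$.

\emph{Networks.}
For $j=1,\ldots,k$, we maintain a network $J_j$ with boundary $z_{j-1}(t)-z_j(t)$ and weight at most $26\,\OPT(t)$, using $O(b)$ edge changes per update. The theorem then follows by applying Lemma~\ref{lem:sc} to $J_1\cup\cdots\cup J_k$.

For $j=1$, we recompute an optimal network after every update. It has at most $15b$ edges by (\ref{eq:size}), and weight at most $4\,\OPT(t)$ by (\ref{eq:z}).

For $j\ge2$, let $m=m_{j-1}$. For each multiple $s$ of $m$, updates $s+1,\ldots,s+m$ form a \emph{phase}, for which we define two networks:
\begin{itemize}
\item $B_s$ is an optimal network for $z_{j-1}(s)-z_j(s)$. It has at most $30m_j$ edges by (\ref{eq:size}). By (\ref{eq:z}), $w(B_s)\le6\,\OPT(t)$ for $s\le t\le s+2m$.
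\item $A_s$ consists of the level-$(j-1)$ edges released during the phase and the reverses of the level-$j$ edges released during the phase. It has at most $18m$ edges. They come from $N_{j-1,s}$ and $N_{j,s'}$, where $s'$ is the largest multiple of $m_j$ with $s'\le s$. Since $s+2m\le s'+3m_j$, (\ref{eq:N}) gives $w(A_s)\le4\,\OPT(t)$ for $s\le t\le s+2m$.
\end{itemize}
Both are empty for $s<0$. We keep the invariant that $J_j=B_{s-m}\cup A_{s-m}$ at time $s$. This network has the same boundary as $B_s$. During the phase, we morph it into $B_s$ by Lemma~\ref{lem:morph}, which takes $O(m_j)$ moves, or $O(b)$ moves per update. Separately, we add the edges of $A_s$ to $J_j$ as they are released. The boundary is thus correct after every update, and the invariant holds at time $s+m$. At any time $t$ in the phase,
\[
w(J_j)\le w(B_{s-m})+w(A_{s-m})+2w(B_s)+w(A_s)\le(6+4+12+4)\,\OPT(t).\qedhere
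\]
\end{proof}

\begin{remark}
For a fixed $b$, the algorithm need not know $n$. We can allow infinitely many levels and choose the empty core whenever it is permitted. Levels above $\lceil\log_bn\rceil$ then stay empty.
\end{remark}

\begin{remark}
Bhore, Filtser, and T\'oth also asked about near-perfect matchings, where single monochromatic points are inserted and deleted, and one point stays exposed when $|P|$ is odd. In that case, we withhold a point whose removal minimizes the optimum. The remaining set changes by at most two points per step, so Theorems~\ref{thm:amort} and~\ref{thm:worst} apply unchanged. The lower bounds below apply too, by looking at every second step.
\end{remark}

\section{Lower Bounds on Recourse}\label{sec:lower}

In this section, the points are monochromatic and lie on the line. Let $n=2^L$ with $L\ge2$, and write $i=\sum_{a=0}^{L-1}i_a2^a$ in binary. We insert points $x_0,\ldots,x_{n-1}$ in order, two at a time. For even $u$, let $S_u=\{x_0,\ldots,x_{u-1}\}$, and let $M_u$ be the algorithm's perfect matching of $S_u$. The sequence is fixed, so the algorithm may know it in advance. Weights and recourse are measured in expectation.

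\subsection{The Trade-Off via Bit Reversal}

\begin{lemma}\label{lem:lb}
Let $x_i=\sum_ai_a2^{-a-1}\in[0,1)$. Suppose that every $M_u$ has weight at most $\rho$, and that the amortized recourse is at most $r$. Then for every integer $q\ge0$,
\begin{align}
L-1&\le8(q+2)\,\rho+4\cdot2^{-q}\,r,\label{eq:lb1}\\
L-1&\le16\cdot2^{-q}\,\rho+2(q+2)\,r.\label{eq:lb2}
\end{align}
\end{lemma}
\begin{proof}
Let $|e|$ denote the length of an edge $e$. Let $C$ be the multiset union of $M_i\sd M_{i+2}$ over all even $i<n$, so that $|C|\le rn/2$ in expectation.

Fix $a\in\{1,\ldots,L-1\}$, and let $m=2^a$ and $h=2^{-a-1}$. A \emph{window} is a pair $(u,u+m)$, where $u<n$ is even and $u_a=0$. There are $n/4$ windows. Every even number below $n$ is an end of exactly one window, and every update lies within at most $m/2=1/(4h)$ windows.

Consider one window. The indices $u,\ldots,u+m-1$ agree in all bits above $a$, so the corresponding $m$ points are at least $h$ apart. These points are exactly the vertices of degree one in $M_u\sd M_{u+m}$, a graph of maximum degree at most two. The graph therefore contains $m/2$ disjoint paths, each of length at least $h$. It follows that
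\[
\sum_{e\in M_u\sd M_{u+m}}\min\{|e|,h\}\ \ge\ \frac m2\cdot h\ =\ \frac14.
\]
Let $\theta>0$ be a parameter. If $|e|>\theta h$, we charge $e$ to whichever of $M_u$ and $M_{u+m}$ contains it. Otherwise, we charge $e$ to an update within the window that inserts or deletes it. Summing over the windows gives
\[
\frac n{16}\ \le\ \sum_{\text{even }u<n}\ \sum_{e\in M_u:\,|e|>\theta h}\min\{|e|,h\}\ +\ \frac14\sum_{e\in C:\,|e|\le\theta h}\min\{|e|/h,1\}.
\]
Next, sum over $a$. With $h$ ranging over all integer powers of 2, define
\[
f(\ell)=\sum_{h<\ell/\theta}\min\{\ell,h\}\qquad\text{and}\qquad g(\ell)=\sum_{h\ge\ell/\theta}\min\{\ell/h,1\}.
\]
Then
\[
\frac{(L-1)n}{16}\ \le\ \sum_{\text{even }u<n}\ \sum_{e\in M_u}f(|e|)\ +\ \frac14\sum_{e\in C}g(|e|).
\]
For $\theta=2^{-q}$, we have $f(\ell)\le(q+2)\ell$ and $g(\ell)\le2^{1-q}$. For $\theta=2^q$, we have $f(\ell)\le2^{1-q}\ell$ and $g(\ell)\le q+2$. There are $n/2$ values of $u$, so taking expectations yields (\ref{eq:lb1}) and (\ref{eq:lb2}) respectively.
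\end{proof}

Since the points lie in $[0,1)$, both the optimum and the minimum spanning tree weigh at most 1. So the lemma applies to any algorithm with ratio $\rho$, and also to any algorithm with lightness $\rho$.

\subsection{The Logarithmic Threshold}

For very large $\rho$, we use the bound of de Berg, Schmidt-Kraepelin, and \c{S}tef~\cite{BSS}. They state it for worst-case recourse, and they too derive the points from the binary representations of the arrival times. We include a proof that covers amortization and randomization.

\begin{lemma}\label{lem:threshold}
For every $\rho\ge1$, there is a sequence of $n=2^L$ points on the line on which every algorithm with ratio $\rho$ has amortized recourse at least $(L-1)/4$.
\end{lemma}
\begin{proof}
Take $K>8\rho n$, and let $x_i=\sum_ai_aK^{-a}$ and $\sigma_a=K^{1-a}$. If $i\equiv i'\pmod{2^{a-1}}$, then $|x_i-x_{i'}|\le2\sigma_a$. If $i\not\equiv i'\pmod{2^a}$, then $|x_i-x_{i'}|\ge\sigma_a/2$.

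If $a\ge1$ and $2^a$ divides $u$, then every residue class modulo $2^{a-1}$ has an even number of indices below $u$, so $\OPT(S_u)\le n\sigma_a$. By Markov's inequality, $w(M_u)\le4\rho n\sigma_a$ with probability at least $3/4$.

Now let $1\le a\le L-1$, and let $u<n$ be an odd multiple of $2^a$. With probability at least $1/2$, we have both $w(M_u)\le4\rho n\sigma_a$ and $w(M_{u+2^a})\le4\rho n\sigma_{a+1}<\sigma_a/2$. Suppose this happens. Every residue class modulo $2^a$ has an odd number of indices below $u$, so at least $2^{a-1}$ edges of $M_u$ join different classes. Their lengths lie in $I_a=[\sigma_a/2,\,4\rho n\sigma_a]$, and none of them survives in $M_{u+2^a}$.

For a fixed $a$, the $n/2^{a+1}$ choices of $u$ give disjoint time intervals. For different $a$, the ranges $I_a$ are disjoint. So the $n/2$ updates cause at least $(L-1)n/8$ edge deletions in expectation.
\end{proof}

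\subsection{Specific Results}

In the following corollaries, $n$ is sufficiently large (we round it down to a power of 2 for the lower bounds), and $C_0$ is a sufficiently large absolute constant.

\begin{corollary}\label{cor:main}
For every $\rho\ge1$, possibly depending on $n$, the minimum recourse needed to maintain a $\rho$-approximate MWPM is
\[
\Omega(n^{1/(16\rho)}\log n)\qquad\text{and}\qquad O(n^{52/\rho}\log n).
\]
For recourse $r\ge C_0\log n$, the best possible ratio is
\[
\Theta\left(1+\frac{\log n}{\log(r/\log n)}\right).
\]
The upper bounds are deterministic, worst-case, and fully dynamic, in any metric. The lower bounds hold for randomized offline algorithms with amortized recourse, under insertions on the line.
\end{corollary}
\begin{proof}
If $\rho<26$, recomputing from scratch gives the first upper bound. Otherwise, apply Theorem~\ref{thm:worst} with $k=\min\{\lfloor\rho/26\rfloor,\lceil\log n\rceil\}$ and $b=\lceil n^{1/k}\rceil$. For the second upper bound, use $b=\Theta(r/\log n)$ and $k=\lceil\log_bn\rceil$.

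If $32\rho\le L-1$, then (\ref{eq:lb1}) with $q=\lfloor(L-1)/(16\rho)\rfloor-2$ gives $r\ge(L-1)2^q/8$, which is the first lower bound. Otherwise, $n^{1/(16\rho)}=O(1)$, and Lemma~\ref{lem:threshold} suffices. For the second lower bound, (\ref{eq:lb1}) with $q=\lceil\log(8r/(L-1))\rceil$ gives $\rho\ge(L-1)/(16(q+2))$.
\end{proof}

\begin{corollary}\label{cor:light}
Consider insertions with amortized recourse $r$. If $r\ge C_0\log n$, then the best lightness is within a constant factor of the best ratio. If $C_0\le r\le\frac19\log n$, then the best lightness is $\Theta(\log n)\cdot n^{\Theta(1/r)}$, whereas no function of $n$ bounds the ratio.
\end{corollary}
\begin{proof}
Any even subset of $P$ has a perfect matching that weighs at most the minimum spanning tree of $P$: shortcut the doubled tree to a tour of the subset, and keep the lighter set of alternate edges. So upper bounds on the ratio are also upper bounds on the lightness. The lower bound for $r\ge C_0\log n$ used only (\ref{eq:lb1}), which holds for lightness. This proves the first claim.

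For small $r$, the ratio is unbounded by Lemma~\ref{lem:threshold}. Using (\ref{eq:lb2}) with $q=\lfloor(L-1)/(4r)\rfloor-2\ge0$, the lightness is at least $(L-1)2^q/32=\Omega(n^{1/(4r)}\log n)$.

For the upper bound, we use the logarithmic method~\cite{BS} with $k=\Theta(r)$ and $b=\lceil n^{1/k}\rceil$. Each new pair forms a block. Whenever $b$ blocks have equal size, we merge them and match the merged block optimally. Each point takes part in at most $k$ merges, so the amortized recourse is $O(k)$. There are at most $kb$ blocks at any time, so the lightness is at most $kb$.
\end{proof}

\section{Update Time}\label{sec:time}

The algorithms of Section~\ref{sec:upper} compute every core from the whole point set, which is slow. In this section, each level looks only at the kernel of the level above it. We again treat both versions of the problem.

\subsection{Dynamic MWPM via Approximate Cores}

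\begin{theorem}\label{thm:time}
Let $c\ge1$. Suppose that a static algorithm $\AAA(Q,m)$, given a balanced set $Q$ and an integer $m\ge0$, returns a matching in $Q$ of weight at most $c\cdot\OPT_m(Q)$ with at most $2cm$ exposed points. Suppose that it runs in $T(|Q|)\ge|Q|$ time, where $T(x)/x$ is nondecreasing.

Then for any integer $k\ge1$, we can maintain a $((c+1)^k-1)$-approximation to the MWPM in $O(ck\,n^{1/k}\,T(n)/n)$ amortized update time.
\end{theorem}
\begin{proof}
Let $b=\lceil n^{1/k}\rceil$. We store the perfect matching as a disjoint union $M_k\cup\cdots\cup M_1$. Let $Q_j$ be the set of current points not covered by $M_k\cup\cdots\cup M_{j+1}$. In particular, $Q_k$ is the whole point set.

At update $t$, first remove the matching edges that touch deleted points. Find the largest $j\le k$ such that $b^{j-1}$ divides $t$, and discard $M_j,\ldots,M_1$. For $i=j,\ldots,2$ in this order, set $M_i=\AAA(Q_i,b^{i-1})$. Finally, set $M_1=\AAA(Q_1,0)$, which makes the matching perfect. We can list $Q_j$ in $O(|Q_j|)$ time, since it consists of the endpoints of the discarded edges and at most two other points.

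Between two rebuilds of level $j+1$, each inserted or deleted point changes $Q_j$ by exactly one element. Indeed, an inserted point enters $Q_j$, and a deleted point either leaves $Q_j$ or causes its partner to enter. Hence $|Q_j|\le(2c+2)b^j$ for $j<k$, and $|Q_k|\le b^k$. Level $j$ is rebuilt once every $b^{j-1}$ updates, in $O(|Q_j|\cdot T(n)/n)$ time. This proves the time bound.

To bound the ratio at time $t$, let $s>t-b^{j-1}$ be the time of the last rebuild of level $j$. No higher level has been rebuilt after $s$, so $|Q_j(s)\sd Q_j(t)|\le2(t-s)$. (For $j=1$, we have $s=t$.) The matching $M_j$ has only lost edges since $s$. By Lemma~\ref{lem:core}, $w(M_j)\le c\cdot\OPT(Q_j(t))$.

Since $[Q_j(t)]=[P_t]-\sum_{i>j}\partial M_i$, we get
\[
w(M_j)\le c\cdot W_{j+1},\qquad\text{where }W_j:=\OPT(t)+\sum_{i\ge j}w(M_i).
\]
Thus $W_j\le(c+1)W_{j+1}$, and $W_1\le(c+1)^k\,\OPT(t)$.
\end{proof}

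\subsection{Approximate Cores via Spanners}

From now on in this section, distances between distinct points lie in $[1,\Phi]$. A \emph{$\sigma$-spanner} of $Q$ is a graph $H$ with positive integer edge lengths and vertex set containing $Q$, such that $\dist\le\dist_H\le\sigma\cdot\dist$ on $Q$. Integrality costs at most a factor of 2, by rounding lengths up.

\begin{fact}\label{fact:static}
Let $G$ be a connected graph with $E$ edges and integer lengths in $[1,U]$, and let $Q$ be a balanced set of vertices. A 3-approximate MWPM of $Q$ in the metric $\dist_G$ can be computed deterministically in $E^{1+o(1)}\log^{O(1)}U$ time.
\end{fact}

In the monochromatic version, the Goemans--Williamson algorithm~\cite{GW}, as implemented by Cole, Hariharan, Lewenstein, and Porat~\cite{CHLP}, finds in near-linear time a forest with an even number of points of $Q$ in each tree, of length at most 3 times the optimum. These points can be paired bottom-up along edge-disjoint paths. In the bichromatic version, an optimal integral flow from the red points to the blue points can be found in almost-linear time~\cite{CKL,BCK}. The flow is acyclic, and the pairs can be extracted by moving lists of red points along it in topological order, using balanced trees to split and join the lists.

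\begin{lemma}\label{lem:oracle}
Given a $\sigma$-spanner $H$ of $Q$ with $E$ edges, we can implement $\AAA(Q,m)$ with $c=9\sigma$ in $E^{1+o(1)}\log^{O(1)}(\sigma\Phi)$ time.
\end{lemma}
\begin{proof}
For $\tau=1,2,4,\ldots$, up to the first value exceeding $\Phi$, add to $H$ a new vertex at distance $\tau/2$ from every point of $Q$. On $Q$, the new metric is $\min\{\dist_H,\tau\}$. Apply Fact~\ref{fact:static} (after doubling all lengths) to get a perfect matching. Let $M_\tau$ consist of its pairs at true distance less than $\tau$, and let $e_\tau$ be the number of other pairs.

One possible perfect matching uses an $m$-core and pairs up the kernel arbitrarily. Therefore
\begin{equation}\label{eq:tau}
w(M_\tau)+\tau e_\tau\le3\sigma\,\OPT_m(Q)+3\tau m.
\end{equation}
Return $M_\tau$ for the smallest $\tau$ with $e_\tau\le6m$. Such a $\tau$ exists, because $e_\tau=0$ for $\tau>\Phi$. At most $12m\le2cm$ points are exposed. If $\tau=1$, then $M_\tau$ is empty. Otherwise $e_{\tau/2}>6m$, and (\ref{eq:tau}) for $\tau/2$ implies $\tau m\le2\sigma\,\OPT_m(Q)$. Then (\ref{eq:tau}) for $\tau$ gives $w(M_\tau)\le9\sigma\,\OPT_m(Q)$.
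\end{proof}

\subsection{Specific Results}

We now apply Theorem~\ref{thm:time} and Lemma~\ref{lem:oracle} with $k=\Theta(1/\delta)$. Only static spanners are needed.

\paragraph{Euclidean spaces.}
For any constant $\delta>0$, the hashing-based construction of Har-Peled, Indyk, and Sidiropoulos~\cite{HIS} gives an $O(1)$-spanner of $Q\subset\R^d$ with $\OO(|Q|^{1+\delta})$ edges in $\OO(d|Q|^{1+\delta})$ time, with constant success probability. The union of $O(\log n)$ independent runs succeeds with high probability in $n$.

We use fresh random bits in every call. The ratio at any given time depends only on the $k$ calls that built the current levels, so the adversary may be adaptive. If a spanner fails, Lemma~\ref{lem:oracle} still exposes at most $12m$ points, and only the weight bound is affected. After rescaling $\delta$, we obtain:

\begin{corollary}\label{cor:euclid}
For any constant $\delta>0$ and any $d$, we can maintain a perfect matching of monochromatic or bichromatic points in $\R^d$ in $\OO(dn^\delta)$ amortized update time. At any given time, it is an $O(1)$-approximation with high probability, even against an adaptive adversary. The ratio depends only on $\delta$.
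\end{corollary}

\paragraph{Finite metrics.}
Given an $N$-point metric and a constant $\delta>0$, Thorup and Zwick~\cite{TZ} compute in expected polynomial time a set $B(v)$ of $O(N^\delta)$ points for each point $v$ (its bunch and pivots), with the following property. For all $u$ and $v$, some $y\in B(u)\cap B(v)$ satisfies $\dist(u,y)+\dist(y,v)=O(1/\delta)\cdot\dist(u,v)$. Joining each $v\in Q$ to $B(v)\setminus\{v\}$ gives an $O(1/\delta)$-spanner of $Q$ with $O(|Q|N^\delta)$ edges.

\begin{corollary}\label{cor:finite}
For any constant $\delta>0$, an $N$-point metric can be preprocessed in expected polynomial time so that an $O(1)$-approximate monochromatic or bichromatic MWPM of a dynamic subset can be maintained in $\OO(N^\delta)$ amortized update time.
\end{corollary}

\section{Two-Stage Matching}

When there is only one repair, all cores come from the same point set. We can then keep just those whose weights decrease geometrically, as in simultaneous approximation for network design~\cite{GoP}. This removes the factor $k$ from the ratio.

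\begin{theorem}\label{thm:two}
Given a balanced set $P$ in any metric, we can compute in polynomial time a perfect matching of weight at most $5\,\OPT(P)$ with the following property. For any $m\ge1$ and any balanced $P'$ with $|P\sd P'|\le2m$, we can change $O(m)$ edges in polynomial time to obtain a perfect matching of $P'$ of weight at most $13\,\OPT(P')$.
\end{theorem}
\begin{proof}
Group the numbers $\mu\in\{0,1,2,4,8,\ldots\}$ into classes according to the interval $(2^{i-1},2^i]$ containing $\OPT_\mu(P)$, with one more class for the value zero. Let $0=\mu_0<\mu_1<\cdots<\mu_\ell$ be the smallest members of the classes. Let $f_i$ and $y_i$ be the weight and boundary of a $\mu_i$-core of $P$, and put $f_{\ell+1}=0$ and $y_{\ell+1}=0$. Since the $f_i$ decrease and lie in distinct classes, $\sum_{i>h}f_i\le2f_h$ for every $h$.

For $0\le i\le\ell$, let $C_i$ be an optimal network for $y_i-y_{i+1}$. Then $w(C_i)\le f_i+f_{i+1}$, so
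\[
\sum_{i\ge h}w(C_i)\le5f_h.
\]
The union $J=C_0\cup\cdots\cup C_\ell$ has boundary $y_0=[P]$. We output $\cut(J)$, whose weight is at most $5f_0=5\,\OPT(P)$.

Given $P'$, let $\mu$ be the power of 2 in $[m,2m)$, and let $\mu_h\le\mu$ be the smallest member of its class. By Lemma~\ref{lem:core}, $f_h\le2\,\OPT_\mu(P)\le2\,\OPT(P')$. In $J$, replace $C_0,\ldots,C_{h-1}$ by an optimal network for $[P']-y_h$. The boundary becomes $[P']$, and the weight is at most
\[
(\OPT(P')+f_h)+5f_h\le13\,\OPT(P').
\]
We removed at most $\sum_{i<h}(\mu_i+\mu_{i+1})\le4\mu_h\le8m$ edges and added at most $m+\mu_h\le3m$ edges. By Lemma~\ref{lem:sc}, $\cut(J)$ changes in $O(m)$ edges.
\end{proof}

\section{Conclusion}

We have determined the trade-off between ratio and recourse for dynamic MWPM, up to constant factors in the ratio and the recourse, by applying a $b$-ary hierarchy of small, periodically rebuilt subproblems to time instead of space. The same hierarchy converts fast static algorithms into fast dynamic ones. Several questions remain:
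\begin{itemize}
\item What is the exact exponent of the recourse for a given constant ratio? Is the ratio $2k-1$ of Theorem~\ref{thm:amort} optimal in general metrics?
\item Our lower bounds are for the monochromatic version. Is Theorem~\ref{thm:worst} optimal for the bichromatic version in general metrics?
\item Can the ratio in Corollary~\ref{cor:euclid} be made polynomial in $1/\delta$?
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AS} P.~K. Agarwal and R.~Sharathkumar. Approximation algorithms for bipartite matching with metric and geometric costs. In \emph{STOC}, 2014.
\bibitem{BS} J.~L. Bentley and J.~B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. \emph{J. Algorithms}, 1980.
\bibitem{BSS} M.~de Berg, U.~Schmidt-Kraepelin, and A.-O. \c{S}tef. On the stability of minimum-weight perfect matching on the line. arXiv:2607.16137, 2026.
\bibitem{BC} S.~Bhore and T.~M. Chan. Fast static and dynamic approximation algorithms for geometric optimization problems: Piercing, independent set, vertex cover, and matching. In \emph{SODA}, 2025. arXiv:2407.20659.
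\bibitem{BFT} S.~Bhore, A.~Filtser, and C.~D. T\'oth. Online duet between metric embeddings and minimum-weight perfect matchings. In \emph{SODA}, 2024. arXiv:2310.14078.
\bibitem{BCK} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. In \emph{FOCS}, 2023.
\bibitem{CKL} L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. In \emph{FOCS}, 2022.
\bibitem{CHLP} R.~Cole, R.~Hariharan, M.~Lewenstein, and E.~Porat. A faster implementation of the Goemans--Williamson clustering algorithm. In \emph{SODA}, 2001.
\bibitem{GoP} A.~Goel and I.~Post. One tree suffices: A simultaneous $O(1)$-approximation for single-sink buy-at-bulk. In \emph{FOCS}, 2010.
\bibitem{GW} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 1995.
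\bibitem{GJK} G.~Goranci, S.~H.-C. Jiang, P.~Kiss, Q.~Kong, Y.~Qian, and E.~Szilagyi. Tree embedding in high dimensions: Dynamic and massively parallel. arXiv:2510.22490, 2025.
\bibitem{GKP} G.~Goranci, P.~Kiss, N.~Patel, M.~P. Seybold, E.~Szilagyi, and D.~W. Zheng. Fully dynamic Euclidean bi-chromatic matching in sublinear update time. In \emph{ICML}, 2025. arXiv:2505.09010.
\bibitem{GGK} A.~Gu, A.~Gupta, and A.~Kumar. The power of deferral: Maintaining a constant-competitive Steiner tree online. \emph{SIAM J. Comput.}, 2016.
\bibitem{GP} M.~Gupta and R.~Peng. Fully dynamic $(1+\epsilon)$-approximate matchings. In \emph{FOCS}, 2013.
\bibitem{GKS} V.~Gupta, R.~Krishnaswamy, and S.~Sandeep. Permutation strikes back: The power of recourse in online metric matching. In \emph{APPROX}, 2020.
\bibitem{HIS} S.~Har-Peled, P.~Indyk, and A.~Sidiropoulos. Euclidean spanners in high dimensions. In \emph{SODA}, 2013.
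\bibitem{MSV} J.~Matuschke, U.~Schmidt-Kraepelin, and J.~Verschae. Maintaining perfect matchings at low cost. In \emph{ICALP}, 2019. arXiv:1811.10580.
\bibitem{MN} N.~Megow and L.~N\"olke. Online minimum cost matching with recourse on the line. In \emph{APPROX}, 2020.
\bibitem{Ov} M.~H. Overmars. \emph{The Design of Dynamic Data Structures}. Springer, 1983.
\bibitem{PD} M.~P\u{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. \emph{SIAM J. Comput.}, 2006.
\bibitem{TZ} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 2005.
\end{thebibliography}

\end{document}
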